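\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\coin}{coin}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\RT}{RT}
\newcommand{\orb}{\backslash}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Averaging formulas by double counting]{Averaging formulas for $n$-valued maps by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dekimpe and De Weerdt expressed the Reidemeister trace of an $n$-valued map of a closed manifold as an average of coincidence Reidemeister traces of single-valued maps between finite covers. We give a short proof of their formula by counting the points that lie above the fixed points. No enumeration of Reidemeister classes is needed. We then recover their formula for the Lefschetz number and their inequality for the Nielsen number, with its criterion for equality.
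\end{abstract}

\maketitle

\section{Introduction}

The fixed points of a self-map $f$ of a compact polyhedron fall into classes. Each class has an integer index and is labelled by a Reidemeister class of the fundamental group. The sum of the indices is the Lefschetz number $L(f)$, and the number of classes of non-zero index is the Nielsen number $N(f)$. Both can be read off from the Reidemeister trace, the formal sum of the labels weighted by the indices.

If $f$ lifts to a finite regular cover, then $L(f)$ is the average of the Lefschetz numbers of the lifts (see \cite{jiang}). For the Nielsen number there is only an inequality, studied by Kim, Lee and Lee \cite{KLL}. Liu and Zhao \cite{LZ} proved an averaging formula for the Reidemeister trace, and Lee and Staecker \cite{LS} extended it to coincidences. The latter paper has two proofs. One relabels the Reidemeister classes as in \cite{KLL}, and the other uses a uniqueness theorem for the local Reidemeister trace.

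\medskip

The fixed point theory of $n$-valued maps goes back to Schirmer \cite{schirmer1,schirmer2}. Staecker \cite{staecker} defined the Reidemeister trace of such a map and, by the axiomatic method, averaged it over $n$-valued lifts to a finite cover. Such lifts need not exist on the covers one would like to use. An alternative is to regard the fixed points as coincidences of single-valued maps with a covering projection, as Crabb \cite{crabb} and Gon\c{c}alves and Guaschi \cite{GG} do; see also the recent paper \cite{GMV}. Dekimpe and De Weerdt \cite[Theorem 4.1]{DDW} obtained an averaging formula of this second kind for the Reidemeister trace. It led them to formulas for the Lefschetz and Nielsen numbers of all $n$-valued maps on infra-nilmanifolds, and later for the Nielsen numbers on infra-solvmanifolds \cite{DDW-solv}.

Their proof, the only one of which we are aware, proceeds class by class. It rewrites a sum over Reidemeister classes using two orbit--stabiliser arguments and a counting lemma of Ha, Lee and Penninckx. This introduces a weight for each class, the order of the image of a coincidence subgroup in a finite quotient. A second computation shows that the same weight relates the index of a coincidence class to that of the fixed point class below it, so that it disappears from the final formula.

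\medskip

In this paper we sum over points instead of classes, and these weights never arise. Every point of the finite cover that lies above a fixed point is a coincidence of exactly one of the pairs of maps in the formula, and it has the same index and the same label as the fixed point. Each fixed point is therefore counted once per sheet, and this is the averaging formula. The proof is Section \ref{sec:RT}. Apart from the definitions, it uses only additivity of the index, homotopy invariance, and Schirmer's reduction to finitely many fixed points, all of which the original proof uses as well.

Counting fixed points fibre by fibre is a familiar way to explain the single-valued formula for $L(f)$, and we claim no novelty for that principle. The constructions of Section \ref{sec:split} are those of \cite{DDW}, where one also finds that the coincidence sets project onto the fixed point set (Remark 3.5) and that the local indices agree (proof of Lemma 4.5). What we add is that the coincidence sets \emph{partition the full preimage} of the fixed point set, and that this makes the count of classes unnecessary. No result of \cite{DDW} is assumed; the numbers we quote are those of its arXiv version. Sections \ref{sec:L} and \ref{sec:N} show that the theorems on Lefschetz and Nielsen numbers, on which the applications in \cite{DDW,DDW-solv} rest, also follow.

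\section{Reidemeister traces and local indices}\label{sec:prelim}

We work with connected triangulable manifolds; in \cite{DDW}, too, the manifold is a compact polyhedron. Conjugation by a group element $\alpha$ is written $\tau_\alpha$.

Let $g,h:M_1\to M_2$ be maps between closed oriented manifolds of the same dimension. Let $p_k:\tilde M_k\to M_k$ be the universal covers, with covering groups $\pi_k$. Lifts $\tilde g,\tilde h$ determine morphisms $\varphi,\psi:\pi_1\to\pi_2$ by $\tilde g\gamma=\varphi(\gamma)\tilde g$ and $\tilde h\gamma=\psi(\gamma)\tilde h$. Let $\R[\varphi,\psi]$ be the set of classes of $\pi_2$ under
\[
\beta\sim\psi(\gamma)\beta\varphi(\gamma^{-1}),\qquad \gamma\in\pi_1.
\]
The coincidence classes $p_1\Coin(\beta\tilde g,\tilde h)$, some of which may be empty, are labelled by $[\beta]\in\R[\varphi,\psi]$ and partition $\Coin(g,h)=\{y\mid g(y)=h(y)\}$. The coincidence Reidemeister trace is
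\[
\RT(g,\tilde g;h,\tilde h)=\sum_{[\beta]}\ind(g,h;p_1\Coin(\beta\tilde g,\tilde h))\,[\beta]\ \in\ZZ\R[\varphi,\psi].
\]
The index $\ind(g,h;y)$ of an isolated coincidence $y$ is the local degree at $y$ of $h-g$, computed in positively oriented charts. Write $[y]$ for the label of the class containing $y$. If $\Coin(g,h)$ is finite, additivity of the index gives
\begin{equation}\label{eq:coin}
\RT(g,\tilde g;h,\tilde h)=\sum_{y\in\Coin(g,h)}\ind(g,h;y)\,[y].
\end{equation}

Now let $X$ be a closed manifold, not necessarily orientable, with universal cover $p:\tilde X\to X$ and covering group $\pi$. An $n$-valued map is a continuous map $f:X\to D_n(X)$ to the space of $n$-element subsets of $X$, and $\Fix(f)=\{x\mid x\in f(x)\}$. We recall the description of its fixed point classes from \cite{BDDS}. A lift of $f$ is a tuple $\tilde f=(\tilde f_1,\ldots,\tilde f_n)$ of maps $\tilde X\to\tilde X$ with
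\[
f(p(\tilde x))=\{p\tilde f_1(\tilde x),\ldots,p\tilde f_n(\tilde x)\}\qquad\text{for all }\tilde x\in\tilde X.
\]
It induces a morphism $\tilde f_\#=(\varphi_1,\ldots,\varphi_n;\sigma):\pi\to\pi^n\rtimes\Sigma_n$, determined by
\begin{equation}\label{eq:equiv}
\tilde f_i\gamma=\varphi_i(\gamma)\tilde f_{\sigma_\gamma^{-1}(i)},\qquad\gamma\in\pi.
\end{equation}
The map $\varphi_i$ is a morphism on $S_i=\{\gamma\in\pi\mid\sigma_\gamma(i)=i\}$. Let $\R[\tilde f_\#]$ be the set of classes of $\pi\times\{1,\ldots,n\}$ under\footnote{This is the relation of \cite{BDDS}. The arXiv version of \cite{DDW} prints it with the two indices interchanged, but uses the same labels for the same fixed point classes.}
\begin{equation}\label{eq:rel}
(\delta,i)\sim(\gamma\delta\varphi_i(\gamma^{-1}),\sigma_\gamma(i)),\qquad\gamma\in\pi.
\end{equation}
The fixed point classes $p\Fix(\delta\tilde f_i)$ are labelled by $[(\delta,i)]\in\R[\tilde f_\#]$ and partition $\Fix(f)$. The Reidemeister trace of $f$ is
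\[
\RT(f,\tilde f)=\sum_{[(\delta,i)]}\ind(f;p\Fix(\delta\tilde f_i))\,[(\delta,i)]\ \in\ZZ\R[\tilde f_\#],
\]
where $\ind$ is Schirmer's index \cite{schirmer2}. Near an isolated fixed point $x$, the map $f$ splits into $n$ continuous branches, exactly one of which fixes $x$. By definition, $\ind(f;x)$ is the fixed point index of that branch $g$, that is, the local degree of $\id-g$ at $x$ in any chart. Write $[x]$ for the label of the class containing $x$. If $\Fix(f)$ is finite, additivity gives (see \cite[Section 2]{staecker})
\begin{equation}\label{eq:fix}
\RT(f,\tilde f)=\sum_{x\in\Fix(f)}\ind(f;x)\,[x].
\end{equation}

For both kinds of trace, the Lefschetz number $L$ is the sum of the coefficients. The Nielsen number $N$ is the number of non-zero coefficients, and the corresponding classes are called essential. We need two standard results.

\begin{thm}[Schirmer \cite{schirmer1,schirmer2}]\label{thm:finite}
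Every $n$-valued self-map of a compact polyhedron is homotopic, through $n$-valued maps, to one with finitely many fixed points.
\end{thm}

\begin{thm}[Homotopy invariance]\label{thm:homotopy}
Let $f_t$ be a homotopy of $n$-valued self-maps of $X$, lifted to a homotopy $\tilde f_t$. Then $(\tilde f_t)_\#$ and $\RT(f_t,\tilde f_t)$ are independent of $t$ \textup{(see \cite[Section 2]{staecker})}. Likewise, if $g_t:M_1\to M_2$ is a homotopy, lifted to $\tilde g_t$, then the induced morphism and $\RT(g_t,\tilde g_t;h,\tilde h)$ are independent of $t$ \textup{(see \cite{staecker-axioms} and \cite[Section 6]{GS})}.
\end{thm}

\section{The split lift}\label{sec:split}

Fix $f:X\to D_n(X)$ and a lift $\tilde f$. Let $\Gamma$ be a normal subgroup of finite index in $\pi$ for which $\bar X=\Gamma\orb\tilde X$ is orientable.

\begin{df}[{\cite[Definition 3.1]{DDW}}]
A normal subgroup $S$ of finite index in $\pi$ is \emph{$f$-$\Gamma$-invariant} if $S\subseteq\Gamma\cap\ker\sigma$ and $\varphi_i(S)\subseteq\Gamma$ for every $i$.
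\end{df}

\begin{rmk}
There is always such a subgroup: intersect $\Gamma$ with the kernel of the morphism $\pi\to(\pi/\Gamma)^n\rtimes\Sigma_n$ induced by $\tilde f_\#$.
\end{rmk}

Fix any $f$-$\Gamma$-invariant subgroup $S$ and put $\hat X=S\orb\tilde X$. We have covering maps
\[
\tilde X\xrightarrow{\ p'\ }\hat X\xrightarrow{\ q\ }\bar X\xrightarrow{\ \bar p\ }X,
\qquad q'=qp',\qquad\hat p=\bar pq,
\]
and $\hat p$ has $[\pi:S]$ sheets. Choose an orientation of $\bar X$, and give $\hat X$ and $\tilde X$ the orientations pulled back from it.

For $\gamma\in S$, equation \eqref{eq:equiv} reads $\tilde f_i\gamma=\varphi_i(\gamma)\tilde f_i$ with $\varphi_i(\gamma)\in\Gamma$. So $\tilde f_i$ descends to a map $\bar f_i:\hat X\to\bar X$. The tuple $(\bar f_1,\ldots,\bar f_n)$ is the \emph{split lift} of $f$ with respect to $S$ and $\Gamma$. By construction,
\begin{equation}\label{eq:split}
f(\hat p(\hat x))=\{\bar p\bar f_1(\hat x),\ldots,\bar p\bar f_n(\hat x)\}\qquad\text{for all }\hat x\in\hat X.
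\end{equation}

Choose a representative $\alpha\in\pi$ of each $\bar\alpha\in\pi/\Gamma$. The maps $\bar\alpha\bar f_i$ and $q$ have the lifts $\alpha\tilde f_i$ and $\id$:
\[
\begin{tikzcd}[column sep=large]
\tilde X \ar[r,"\alpha\tilde f_i","\id"'] \ar[d,"p'"'] & \tilde X \ar[d,"q'"] \\
\hat X \ar[r,"\bar\alpha\bar f_i","q"'] & \bar X.
\end{tikzcd}
\]
These lifts induce $\tau_\alpha\varphi_i'$ and $\iota$, where $\varphi'_i:S\to\Gamma$ is the restriction of $\varphi_i$ and $\iota:S\to\Gamma$ is the inclusion. Thus $\beta,\beta'\in\Gamma$ have the same class in $\R[\tau_\alpha\varphi'_i,\iota]$ precisely when
\begin{equation}\label{eq:Srel}
\beta'\alpha=\gamma\beta\alpha\varphi_i(\gamma^{-1})\qquad\text{for some }\gamma\in S.
\end{equation}
This is a special case of \eqref{eq:rel}, so there is a well-defined linear map
\[
\hat r_i^\alpha:\ZZ\R[\tau_\alpha\varphi'_i,\iota]\to\ZZ\R[\tilde f_\#],\qquad[\beta]\mapsto[(\beta\alpha,i)].
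\]

\section{The formula for the Reidemeister trace}\label{sec:RT}

We keep the notation of Section \ref{sec:split} for the rest of the paper.

\begin{thm}[{\cite[Theorem 4.1]{DDW}}]\label{thm:RT}
Let $f$ be an $n$-valued self-map of a closed manifold $X$, with lift $\tilde f$ and split lift $(\bar f_1,\ldots,\bar f_n)$ with respect to $S$ and $\Gamma$. Then
\[
\RT(f,\tilde f)=\frac{1}{[\pi:S]}\sum_{i=1}^n\sum_{\bar\alpha\in\pi/\Gamma}\hat r_i^\alpha\bigl(\RT(\bar\alpha\bar f_i,\alpha\tilde f_i;q,\id)\bigr).
\]
\end{thm}

We first look at one point of $\hat X$ at a time.

\begin{lem}\label{lem:point}
Suppose that $\Fix(f)$ is finite. Then we have a disjoint union
\begin{equation}\label{eq:partition}
\hat p^{-1}(\Fix(f))=\bigsqcup_{i=1}^n\ \bigsqcup_{\bar\alpha\in\pi/\Gamma}\Coin(\bar\alpha\bar f_i,q),
\end{equation}
and for $\hat x\in\Coin(\bar\alpha\bar f_i,q)$ and $x=\hat p(\hat x)$,
\begin{equation}\label{eq:same}
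\hat r_i^\alpha([\hat x])=[x]\qquad\text{and}\qquad\ind(\bar\alpha\bar f_i,q;\hat x)=\ind(f;x).
\end{equation}
\end{lem}

\begin{proof}
Let $\hat x\in\hat X$ and $x=\hat p(\hat x)$. By \eqref{eq:split}, the points $\bar f_i(\hat x)$ lie over the $n$ distinct points of $f(x)$, and $\pi/\Gamma$ acts simply transitively on each fibre of $\bar p$. Hence the points $\bar\alpha\bar f_i(\hat x)$ list $\bar p^{-1}(f(x))$ without repetition. Since $q(\hat x)$ lies over $x$, it occurs in this list once if $x\in f(x)$, and not at all otherwise. This is \eqref{eq:partition}.

Suppose that $\bar\alpha\bar f_i(\hat x)=q(\hat x)$, and choose $\tilde x\in\tilde X$ over $\hat x$. Then $\alpha\tilde f_i(\tilde x)$ and $\tilde x$ have the same image in $\bar X$, so $g=\beta\alpha\tilde f_i$ fixes $\tilde x$ for some $\beta\in\Gamma$. By the definition of the labels, $[\hat x]=[\beta]$ and $[x]=[(\beta\alpha,i)]=\hat r_i^\alpha([\beta])$.

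Finally, take a positively oriented chart around $\tilde x$ on which $p$ is injective, and carry it to $\hat X$, $\bar X$ and $X$ by $p'$, $q'$ and $p$. The charts on $\hat X$ and $\bar X$ are positively oriented. In these charts $q$ is the identity, while $\bar\alpha\bar f_i$ and the branch of $f$ fixing $x$ are both given by $g$. So both indices equal the local degree of $\id-g$ at $\tilde x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RT}]
A homotopy of $f$ lifts to a homotopy of $\tilde f$ and leaves $\tilde f_\#$ unchanged. So $S$ remains $f$-$\Gamma$-invariant, the maps $\hat r_i^\alpha$ stay the same, and the homotopy of $\tilde f_i$ descends to one of $\bar f_i$. By Theorem \ref{thm:homotopy}, none of the traces in the formula changes. By Theorem \ref{thm:finite}, we may therefore assume that $\Fix(f)$ is finite. The sets in \eqref{eq:partition} are then finite too, and
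\begin{align*}
\sum_{i,\bar\alpha}\hat r_i^\alpha\bigl(\RT(\bar\alpha\bar f_i,\alpha\tilde f_i;q,\id)\bigr)
&=\sum_{i,\bar\alpha}\ \sum_{\hat x\in\Coin(\bar\alpha\bar f_i,q)}\ind(\bar\alpha\bar f_i,q;\hat x)\,\hat r_i^\alpha([\hat x])\\
&=\sum_{x\in\Fix(f)}\ \sum_{\hat x\in\hat p^{-1}(x)}\ind(f;x)\,[x]\\
&=[\pi:S]\,\RT(f,\tilde f),
\end{align*}
by \eqref{eq:coin}, Lemma \ref{lem:point} and \eqref{eq:fix}, in that order.
\end{proof}

\section{The formula for the Lefschetz number}\label{sec:L}

\begin{thm}[{\cite[Theorem 5.1]{DDW}}]
Under the hypotheses of Theorem \ref{thm:RT},
\[
L(f)=\frac{1}{[\pi:S]}\sum_{i=1}^n\sum_{\bar\alpha\in\pi/\Gamma}L(\bar\alpha\bar f_i,q).
\]
\end{thm}

\begin{proof}
Take the sum of the coefficients in Theorem \ref{thm:RT}; the maps $\hat r_i^\alpha$ preserve it.
\end{proof}

\section{The inequality for the Nielsen number}\label{sec:N}

Coincidence subgroups played no part so far. They are needed now because they occur in the statement. For $\delta\in\pi$, put
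\[
K(\delta,i)=\coin(\tau_\delta\varphi_i,\iota_i)=\{\gamma\in S_i\mid\delta\varphi_i(\gamma)\delta^{-1}=\gamma\},
\]
where $\iota_i:S_i\to\pi$ is the inclusion.

\begin{thm}[{\cite[Theorem 6.1]{DDW}}]
Under the hypotheses of Theorem \ref{thm:RT},
\[
N(f)\geq\frac{1}{[\pi:S]}\sum_{i=1}^n\sum_{\bar\alpha\in\pi/\Gamma}N(\bar\alpha\bar f_i,q).
\]
Equality holds if and only if $K(\beta\alpha,i)\subseteq S$ for all $\bar\alpha$, $i$ and $\beta\in\Gamma$ such that the class $p'\Coin(\beta\alpha\tilde f_i,\id)$ of $(\bar\alpha\bar f_i,q)$ is essential.
\end{thm}

\begin{proof}
The statement involves only $\tilde f_\#$ and the coefficients of the traces, so we may again assume that $\Fix(f)$ is finite. Identify $(\delta,i)$ with the map $\delta\tilde f_i$; different pairs give different maps. As in \cite{jiang,BDDS}, let $\pi$ act on these maps by conjugation. By \eqref{eq:equiv},
\[
\gamma(\delta\tilde f_i)\gamma^{-1}=\gamma\delta\varphi_i(\gamma^{-1})\tilde f_{\sigma_\gamma(i)}.
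\]
So the stabiliser of $(\delta,i)$ is $K(\delta,i)$, and the $\pi$-orbits are the elements of $\R[\tilde f_\#]$. By \eqref{eq:Srel}, the $S$-orbits correspond bijectively to the Reidemeister classes of all the pairs $(\bar\alpha\bar f_i,q)$ taken together, and the maps $\hat r_i^\alpha$ send each $S$-orbit to the $\pi$-orbit containing it. As $S$ is normal, the $\pi$-orbit of $(\delta,i)$ consists of $[\pi:SK(\delta,i)]$ orbits of $S$.

By \eqref{eq:same}, the coincidence class labelled by the $S$-orbit of $(\delta,i)$ has index
\[
c(\delta,i)=\sum_{\hat x\in p'\Fix(\delta\tilde f_i)}\ind(f;\hat p(\hat x)).
\]
Conjugating $\delta\tilde f_i$ moves $p'\Fix(\delta\tilde f_i)$ by a covering transformation of $\hat p$, so $c$ is constant on $\pi$-orbits. Comparing coefficients in Theorem \ref{thm:RT} now gives
\[
[\pi:S]\,\ind(f;p\Fix(\delta\tilde f_i))=[\pi:SK(\delta,i)]\,c(\delta,i).
\]
Hence a coincidence class is essential exactly when the fixed point class below it is, and
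\[
\sum_{i=1}^n\sum_{\bar\alpha\in\pi/\Gamma}N(\bar\alpha\bar f_i,q)=\sum_{[(\delta,i)]\text{ essential}}[\pi:SK(\delta,i)].
\]
The right-hand side has $N(f)$ terms. Each is at most $[\pi:S]$, with equality if and only if $K(\delta,i)\subseteq S$.
\end{proof}

\begin{ex}
The partition \eqref{eq:partition} is easy to see for the $2$-valued map of the Klein bottle in \cite[Example 2.6]{DDW}. Here $\tilde X=\RR^2$, the group $\pi$ is generated by $a(s,t)=(s+1,t)$ and $b(s,t)=(-s,t+\frac12)$, and
\[
\tilde f_1(s,t)=(0,\tfrac t2),\qquad\tilde f_2(s,t)=(0,\tfrac t2-\tfrac14).
\]
Take $\Gamma=\langle a,b^2\rangle$ and $S=\langle a,b^4\rangle$, so that $[\pi:S]=4$. The only fixed point of $f$ is $x=p(0,0)$, with index $1$ and label $[(1,1)]$. The four points of $\hat X$ above $x$ are the images of
\[
(0,0),\qquad(0,\tfrac12),\qquad(0,1),\qquad(0,\tfrac32),
\]
which are fixed by $\tilde f_1$, $b\tilde f_2$, $b\tilde f_1$ and $b^2\tilde f_2$ respectively. So each of the four maps $\bar f_1$, $\bar b\bar f_2$, $\bar b\bar f_1$ and $\bar f_2$ has exactly one coincidence with $q$. Each contributes $[(1,1)]$ to the sum in Theorem \ref{thm:RT}, and dividing by $4$ gives $\RT(f,\tilde f)=[(1,1)]$.
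\end{ex}

\end{document}
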